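\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\calclayout

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cf}{cf}
\newcommand{\rarrow}{\longrightarrow}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\Ac}{\mathsf{Ac}}
\newcommand{\abs}{\mathsf{abs}}
\newcommand{\co}{\mathsf{co}}
\newcommand{\ctr}{\mathsf{ctr}}
\newcommand{\bco}{\mathsf{bco}}
\newcommand{\binj}{\mathbf{inj}}
\newcommand{\bfp}{\mathbf{fp}}
\newcommand{\bA}{\mathbf A}
\newcommand{\sA}{\mathsf A}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\sW}{\mathsf W}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
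\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\boZ}{\mathbb Z}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{exs}[thm]{Examples}

\begin{document}

\title[Coacyclic objects and directed colimits]
{Coacyclic objects, directed colimits, \\ and greatly Mahlo cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Positselski proved that the coderived category of a locally coherent
DG-category is compactly generated by the finitely presentable objects,
under a hypothesis of finite fp-projective dimension.
 We show that the hypothesis can be dropped, and that Positselski's and
Becker's coderived categories agree for all Grothendieck DG-categories,
unless the constructible universe has a greatly Mahlo cardinal.
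 Conversely, a weakly greatly Mahlo cardinal yields a valuation domain
for which both assertions fail.
 This determines the exact consistency strength of a counterexample.
 In ZFC, the two coderived categories agree for all CDG-rings of
cardinality at most~$\aleph_\omega$, and they differ for a certain
abelian category with exact coproducts and enough injectives.
 The two contraderived categories agree for all CDG-rings if there is
a proper class of measurable cardinals.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

 There are two definitions of the coderived category.
 In Positselski's definition~\cite{Psemi,Pkoszul}, one annihilates
the objects that can be built from totalizations of short exact
sequences by cones and coproducts.
 In Becker's definition~\cite{Bec}, one annihilates everything that is
left orthogonal to the graded-injective objects.
 The first class is contained in the second.
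 Whether the two classes, or their contraderived counterparts, can ever
be different is stated as an open problem
in~\cite[Remark~9.43]{Pedg} and in the introduction to~\cite{PS5}.

 This problem is what limits the compact generation theorem
of~\cite{Pedg}.
 Let $\bA$ be a locally coherent DG-category.
 By~\cite[Theorem~9.39]{Pedg}, the finitely presentable objects are
compact generators of Positselski's coderived category $\sD^\co(\bA)$,
provided that both the abelian categories $\sZ^0(\bA)$ and
$\sZ^0(\bA^\natural)$ have finite fp-projective dimension.
 This covers the graded coherent CDG-rings whose homogeneous left ideals
have fewer than $\aleph_n$ generators, for a fixed integer~$n$.
 Positselski and \v S\v tov\'\i\v cek~\cite{PS5}, extending~\cite{Sto},
proved compact generation of Becker's coderived category with no
dimension hypothesis.
 For $\sD^\co(\bA)$, their result removes the hypothesis on
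$\sZ^0(\bA)$ and leaves the one on $\sZ^0(\bA^\natural)$.
 The latter is needed in order to apply the comparison theorem
\cite[Section~3.7]{Pkoszul}, \cite[Theorem~5.10]{Pedg}, which requires
countable coproducts of injective objects to have finite injective
dimension.

 We show that the possibility of removing the remaining hypothesis is
governed by a large cardinal.
 If the constructible universe $L$ has no greatly Mahlo cardinal, then
the two coderived categories agree for \emph{every} Grothendieck
DG-category, and the compact generation theorem holds for \emph{every}
locally coherent one (Theorem~\ref{main-thm} and
Corollary~\ref{all-cor}).
 If $\kappa$ is a weakly greatly Mahlo cardinal, for example a weakly
compact one, then both assertions fail for complexes of modules over
a valuation domain of cardinality~$\kappa$
(Theorem~\ref{valuation-thm}).
 So the existence of a counterexample is equiconsistent with a greatly
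Mahlo cardinal.
 Under $V=L$, the first such cardinal is exactly the least cardinality
of a ring giving a counterexample.
 See Corollary~\ref{strength-cor}.

 Some of our results involve no set-theoretic assumptions.
 The two coderived categories agree for every CDG-ring whose homogeneous
left ideals have fewer than $\aleph_n$ generators, whether or not it is
coherent, and for every CDG-ring of cardinality at most~$\aleph_\omega$
(Corollary~\ref{rings-cor}).
 On the other hand, there is an explicit abelian category with exact
products and enough projectives whose two contraderived categories
differ; the two coderived categories of its opposite category then
differ as well (Theorem~\ref{zfc-thm}).
 This answers the problem, as literally posed, in ZFC.

 For contraderived categories of modules, large cardinals work in
the other direction.
 A proper class of measurable cardinals implies that the two definitions
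agree for all CDG-rings (Theorem~\ref{measurable-thm}).
 We do not know whether this assumption is needed.
 Nor do we know whether a counterexample for coderived categories can
consistently have cardinality~$\aleph_{\omega+1}$.

 Let us describe the methods and their origins.
 By~\cite{PS5}, the comparison problem amounts to asking whether
coacyclic objects are closed under directed colimits.
 We prove a closure theorem of this kind for any class closed under
coproducts and having the two-out-of-three property
(Theorem~\ref{colimit-thm}).
 The proof replaces a long well-ordered chain by trees of smaller height,
using Jensen's square principle and condensation~\cite{Jen}.
 The error terms have finite projective dimension by Auslander's
argument~\cite{Aus}.
 Square principles were applied to the cohomology of ordinals by
Bergfalk and Lambie-Hanson~\cite{BL}.
 In the counterexample, the plan of following a cohomological invariant
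through a transfinite hierarchy is modelled on Kropholler's~\cite{Kro}.
 It calls for an additivity property of derived limits, a subject studied
with partition principles in~\cite{BBMT}.
 We obtain a weak form of additivity by adapting the dimension reduction
along closed unbounded sets of Osofsky~\cite{Os} and
Mitchell~\cite{Mit}.

\section{Preliminaries}

\subsection{Two classes of coacyclic objects}
 We use the language of~\cite{Pedg}, with the grading group~$\boZ$.
 An abelian DG-category $\bA$ has an abelian category $\sZ^0(\bA)$ of
closed morphisms, a homotopy category $\sH^0(\bA)$, and an abelian
category $\sZ^0(\bA^\natural)$ of underlying graded objects.
 The forgetful functor $\Phi\colon\sZ^0(\bA)\rarrow\sZ^0(\bA^\natural)$
is exact and preserves limits and colimits.
 An object $J$ is \emph{graded-injective} if $\Phi(J)$ is injective;
such objects form the DG-subcategory~$\bA_\binj$.
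 The DG-category $\bA$ is \emph{Grothendieck}, or \emph{locally
coherent}, if $\sZ^0(\bA)$ is.

 Let $\bA$ be a Grothendieck DG-category.
 The class $\Ac^\co(\bA)$ of \emph{coacyclic} objects is the smallest
triangulated subcategory of $\sH^0(\bA)$ which is closed under
coproducts and contains the totalizations of short exact sequences.
 One puts $\sD^\co(\bA)=\sH^0(\bA)/\Ac^\co(\bA)$.
 The class $\Ac^\bco(\bA)$ of \emph{Becker-coacyclic} objects is
the left orthogonal of $\sH^0(\bA_\binj)$, and $\sD^\bco(\bA)$ is
the corresponding quotient.
 Contraacyclic and Becker-contraacyclic objects are defined dually.
 We need the following facts.
\begin{enumerate}
\item[(F1)] One has $\Ac^\co(\bA)\subset\Ac^\bco(\bA)$, and the functor
$\sH^0(\bA_\binj)\rarrow\sD^\co(\bA)$ is fully
faithful~\cite[Theorem~5.5]{Pedg}.
\item[(F2)] Every object of $\sZ^0(\bA)$ embeds in a graded-injective
one.
 The coproduct totalization of a bounded below exact complex in
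$\sZ^0(\bA)$ is coacyclic~\cite[Lemmas~5.8 and~5.11]{Pedg}.
\item[(F3)] The class $\Ac^\bco(\bA)$ is the closure of the contractible
objects under extensions and directed colimits in $\sZ^0(\bA)$
\cite[Section~7]{PS5}.
\item[(F4)] If $\bA$ is locally coherent, then the absolute derived
category $\sD^\abs(\bA_\bfp)$ of finitely presentable objects embeds
fully faithfully in $\sD^\bco(\bA)$ as a set of compact
generators~\cite[Theorem~8.19]{PS5}.
\end{enumerate}
 The duals of (F1) and~(F2) hold for CDG-modules over any CDG-ring.

 Call a class $\sW$ of objects in a Grothendieck category
\emph{$\Sigma$-thick} if it is closed under coproducts and contains
the third term of a short exact sequence whenever it contains the other
two.
 Such a class is closed under direct summands: if $A\oplus B\in\sW$ and
$E=(A\oplus B)^{(\omega)}$, then $A\oplus E\simeq E\in\sW$.

\begin{lem} \label{thick-lem}
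 The class\/ $\Ac^\co(\bA)$ is the smallest\/ $\Sigma$-thick class in\/
$\sZ^0(\bA)$ containing the contractible objects.
\end{lem}

\begin{proof}
 It is $\Sigma$-thick by definition.
 Let $\sW$ be another such class.
 The exact sequences $0\to Y\to\cone(f)\to X[1]\to0$, for closed
morphisms $f\colon X\to Y$, show successively that $\sW$ is closed under
shifts, cones, and homotopy equivalences.
 The totalization of a short exact sequence is an extension of two
contractible objects, so it lies in~$\sW$.
\end{proof}

\subsection{Greatly Mahlo cardinals}
 A \emph{club} is a closed unbounded set.
 For a set $Y$ of regular uncountable cardinals, put
$$
 m(Y)=\{\alpha\in Y\mid Y\cap\alpha\text{ is stationary in }\alpha\}.
$$
 A regular uncountable cardinal $\kappa$ is \emph{weakly greatly Mahlo}
if there is a normal filter on $\kappa$ which contains the set of
regular uncountable cardinals below~$\kappa$, and contains $m(Y)$
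whenever it contains a set $Y$ of such cardinals.
 Normal filters are understood to be proper and $\kappa$-complete, to
contain all clubs, and to be closed under diagonal intersections.
 Using inaccessible cardinals in place of regular ones gives
the \emph{greatly Mahlo} cardinals of~\cite{BTW}, which include
the weakly compact ones.
 The two notions agree in~$L$.

 \emph{Throughout the paper, $\mu$ denotes the least ordinal that is
greatly Mahlo in~$L$, and $\mu=\infty$ if there is none.}

 Let $\theta$ be a regular uncountable cardinal.
 For a sequence $(E_i)_{i<\theta}$ of subsets of~$\theta$, let
$\nabla(E_i)$ be the set of all $\alpha<\theta$ such that either
$\alpha$ is not a regular uncountable cardinal, or some $E_i$ with
$i<\alpha$ contains a club of~$\alpha$.
 Let $\cI_\theta$ be the smallest family of subsets of $\theta$
which contains the bounded sets and is closed under subsets
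and~$\nabla$.

\begin{lem} \label{ideal-lem}
 If $\theta$ is not weakly greatly Mahlo, then $\theta\in\cI_\theta$.
\end{lem}

\begin{proof}
 Let $\cJ\subset\cI_\theta$ consist of all subsets of the sets
$\nabla(E_i)$ with $E_i\in\cI_\theta$.
 It contains the complement of the set of regular uncountable cardinals.
 It contains the complement of any club~$D$: take for $E_i$
the ordinal $\min(D\setminus(i+1))$.
 One can merge $\theta$ sequences into one by G\"odel's pairing function,
under which infinite cardinals are closed.
 Hence $\cJ$ is closed under finite and diagonal unions, and so also
under unions of fewer than $\theta$ sets.
 Finally, if $Y$ is a set of regular uncountable cardinals with
complement $S\in\cJ$, then
$\theta\setminus m(Y)\subset S\cup\nabla(S,S,\dotsc)$.
 So if $\theta\notin\cI_\theta$, then the filter dual to $\cJ$ shows
that $\theta$ is weakly greatly Mahlo.
\end{proof}

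\subsection{Coherent systems}
 A \emph{coherent system} on an ordinal $\theta$ is a sequence
$C=(C_\alpha)_{\alpha<\theta}$ such that $C_\alpha$ is a closed subset
of~$\alpha$, and $C_\beta=C_\alpha\cap\beta$ for all $\beta\in C_\alpha$.
 Thus $C_\alpha$ is empty, or has a largest element, or is a club in
the limit ordinal~$\alpha$.
 The relation $\beta\in C_\alpha$ is a tree order, in which the height
of $\alpha$ is the order type $\otp C_\alpha$.
 Inclusions and intersections of coherent systems are taken termwise.
 The intersection of two coherent systems is coherent.

 Jensen's global square principle holds in~$L$ (see~\cite{Jen}
and~\cite{FK}).
 It assigns to every singular limit ordinal $\alpha$ a club
$D_\alpha\subset\alpha$ with $\otp D_\alpha<\alpha$, in such a way that
every limit point $\beta<\alpha$ of $D_\alpha$ is singular and satisfies
$D_\beta=D_\alpha\cap\beta$.

\begin{lem} \label{singular-lem}
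 Assume $V=L$.
 On any ordinal $\theta$ there is a coherent system $C$ such that
$C_\alpha$ is a club in $\alpha$ for all singular $\alpha$ of
uncountable cofinality, and\/ $\otp C_\alpha\le\min C_\alpha$ whenever
$C_\alpha\ne\varnothing$.
\end{lem}

\begin{proof}
 For a singular limit ordinal $\alpha$, let $B_\alpha$ be the set of
limit points of $D_\alpha$ below~$\alpha$; otherwise put
$B_\alpha=\varnothing$.
 This is a coherent system.
 Put $h(\alpha)=\otp B_\alpha$.
 By recursion, call $\alpha$ a \emph{root} if $h(\alpha)>\beta$ for all
roots $\beta\in B_\alpha$.

 Each $B_\alpha$ contains only finitely many roots.
 Indeed, the supremum $\gamma$ of an increasing sequence of roots
$\beta_n\in B_\alpha$ would lie in $B_\alpha\cup\{\alpha\}$, so it would
be singular.
 Yet $h(\gamma)\ge\sup h(\beta_{n+1})\ge\gamma$.
 The least element of $B_\alpha\cup\{\alpha\}$ is a root; so this set has
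a largest root $r(\alpha)$.
 Put $C_\alpha=B_\alpha\setminus r(\alpha)$.

 For $\beta\in C_\alpha$ we have $r(\beta)=r(\alpha)$, so $C$ is
coherent.
 If $C_\alpha\ne\varnothing$, then $\alpha$ is not a root, and
$\otp C_\alpha\le h(\alpha)\le r(\alpha)=\min C_\alpha$.
 Now let $\alpha$ be singular of uncountable cofinality, so that
$B_\alpha$ is a club, and let $\beta$ be the last root in~$B_\alpha$.
 All the later $\gamma\in B_\alpha$ satisfy $h(\gamma)\le\beta$, whence
$h(\alpha)\le\beta$.
 Thus $\alpha$ is not a root, and $C_\alpha=B_\alpha\setminus\beta$ is
a club.
\end{proof}

 The next lemma is an instance of Jensen's method of constructing
coherent sequences from Skolem hulls.

\begin{lem} \label{regular-lem}
 Assume $V=L$.
 Let $(E_i)_{i<\theta}$ be subsets of a regular uncountable
cardinal~$\theta$.
 There are a coherent system $C$ on $\theta$ and a function
$\iota\colon\theta\to\theta$ such that \par
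\textup{(a)} if $\beta\in C_\alpha$, then $\iota(\beta)=\iota(\alpha)$
and $\beta\in E_{\iota(\alpha)}$; \par
\textup{(b)} $C_\alpha$ is a club in $\alpha$ for every regular
uncountable $\alpha\in\nabla(E_i)$.
\end{lem}

\begin{proof}
 Put $e_\alpha=\{(i,\xi)\in\alpha\times\alpha\mid\xi\in E_i\}$.
 Call $\eta$ \emph{suitable} for a limit ordinal $\alpha$ if $L_\eta$ is
a model of ZFC without the power set axiom, contains $\alpha$ and
$e_\alpha$, and contains a club of $\alpha$ included in $E_i$ for
some $i<\alpha$.
 If there is no suitable~$\eta$, or $\alpha$ is not a limit, put
$C_\alpha=\varnothing$ and $\iota(\alpha)=0$.
 Otherwise, take the least suitable~$\eta$, and let $\iota(\alpha)$ be
the least $i$ for which $L_\eta$ contains such a club.
 For $\beta<\alpha$, let $H^\alpha_\beta\prec L_\eta$ consist of
the elements definable from parameters in
$\beta\cup\{\alpha,e_\alpha\}$.
 Put
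$$
 C_\alpha=\{\beta<\alpha\mid H^\alpha_\beta\cap\alpha=\beta\}.
$$
 This set is closed.
 It is unbounded if $\alpha$ is regular and uncountable, which
proves~(b).

 Let $\beta\in C_\alpha$.
 By condensation, there is a collapsing isomorphism
$\pi\colon H^\alpha_\beta\to L_{\bar\eta}$.
 It fixes the ordinals below~$\beta$ and takes $(\alpha,e_\alpha)$ to
$(\beta,e_\beta)$.
 So $\bar\eta$ is suitable for~$\beta$.
 It is the least suitable ordinal, because the nonexistence of a smaller
one is a first-order statement in these parameters.
 The ordinal $\iota(\alpha)$ is definable from the same parameters, so
$\iota(\beta)=\pi(\iota(\alpha))=\iota(\alpha)$.
 For $\gamma<\beta$ we have $\pi[H^\alpha_\gamma]=H^\beta_\gamma$, hence
$H^\alpha_\gamma\cap\alpha=H^\beta_\gamma\cap\beta$.
 Thus $C_\beta=C_\alpha\cap\beta$.
 Finally, $H^\alpha_\beta$ contains a club $D\subset E_{\iota(\alpha)}$
of~$\alpha$.
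 By elementarity $D\cap\beta$ is unbounded in~$\beta$, so $\beta\in D$.
\end{proof}

\section{Directed Colimit Theorem}

 A \emph{chain of length $\theta$} is a diagram indexed by
the ordinal~$\theta$.
 It need not be continuous.

\begin{thm} \label{colimit-thm}
 Any\/ $\Sigma$-thick class\/ $\sW$ in a Grothendieck category\/ $\sA$
is closed under colimits of chains of length
$\theta<\max(\aleph_\omega,\mu)$.
 If $\mu=\infty$, then\/ $\sW$ is closed under all directed colimits.
\end{thm}

 The second assertion follows from the first by the usual reduction of
directed colimits to chains~\cite[Lemma~1.6 and Corollary~1.7]{AR}.
 We prove the first by induction on~$\theta$.
 For the rest of this section, fix a limit ordinal $\theta$ and a chain
$X=(X_\alpha)_{\alpha<\theta}$ in~$\sW$, and assume that $\sW$ is closed
under colimits of shorter chains.

\subsection{Flat inverse systems}
 Consider the abelian category of inverse systems of abelian groups
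indexed by~$\theta$.
 For $D\subset\theta$, let $\boZ_D$ be the subsystem of the constant
system $\boZ$ with $\boZ_D(\xi)=\boZ$ if $\xi\le\beta$ for some
$\beta\in D$, and $\boZ_D(\xi)=0$ otherwise.
 The systems $P_\alpha=\boZ_{\{\alpha\}}$ are the representable
projective generators.
 A system is \emph{flat} if it is a directed colimit of projective ones.
 As for modules, flat systems are closed under extensions, directed
colimits, and kernels of epimorphisms.
 All the systems $\boZ_D$ are flat.

 Let $G\mapsto G\otimes X$ be the colimit-preserving functor to $\sA$
which takes the chain $(P_\alpha)$ to the chain~$X$.
 It preserves short exact sequences of flat systems, since these are
directed colimits of split sequences.
 Let $\sG$ be the class of all flat systems $G$ with $G\otimes X\in\sW$.
 As $\boZ_\theta\otimes X=\varinjlim X_\alpha$, our aim is to show that
$\boZ_\theta\in\sG$.

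 The class $\sG$ contains the projective systems and is closed under
coproducts and colimits of chains of length less than~$\theta$.
 In particular, $\boZ_D\in\sG$ for bounded $D\subset\theta$.
 It also has the two-out-of-three property for short exact sequences of
flat systems.
 Consequently,
\begin{equation} \label{finite-exact}
 \parbox{0.85\textwidth}{if all the terms of a finite exact complex of
flat systems, except possibly the rightmost one, belong to $\sG$, then
so does the rightmost term.}
\end{equation}

\subsection{The inverse system of a tree}
 Put $F=\bigoplus_{\alpha<\theta}P_\alpha$.
 So $F(\xi)$ is free with a basis $(x_\alpha)_{\xi\le\alpha<\theta}$.
 For a coherent system $C$ on~$\theta$, let $M(C)\subset F$ be
the subsystem given by
$$
 M(C)(\xi)=\langle\,x_\alpha-x_\beta\mid
 \beta\in C_\alpha,\ \beta\ge\xi\,\rangle.
$$
 Call $U\subset\theta$ a \emph{lower set} for $C$ if $C_\alpha\subset U$
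for all $\alpha\in U$.
 In this case, let $C|U$ be the coherent system which agrees with $C$
on $U$ and is empty elsewhere.

\begin{lem} \label{quotient-lem}
 Let $U\subset U'\subset\theta$ be such that $C_\alpha\subset U$ for all
$\alpha\in U'$.
 Then the projection to the coordinates in $U'\setminus U$ induces
an isomorphism
$$
 M(C|U')/M(C|U)\simeq
 \bigoplus\nolimits_{\alpha\in U'\setminus U}\boZ_{C_\alpha}.
$$
\end{lem}

\begin{proof}
 The projection annihilates $M(C|U)$ and has the stated image.
 Modulo $M(C|U)(\xi)$, an element of its kernel at the index $\xi$ is
a sum of expressions $\sum_\beta n_\beta(x_\alpha-x_\beta)$, with
$\alpha\in U'\setminus U$ fixed, $\beta\in C_\alpha\setminus\xi$,
and $\sum_\beta n_\beta=0$.
 Such an expression is a combination of differences
$x_{\beta'}-x_\beta$ with $\beta<\beta'$ in $C_\alpha\setminus\xi$.
 These lie in $M(C|U)(\xi)$, because $\beta\in C_{\beta'}$.
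\end{proof}

 Every ordinal $\gamma\le\theta$ is a lower set.
 The systems $M(C|\gamma)$ form a continuous filtration of $M(C)$ with
the successive quotients $\boZ_{C_\gamma}$.
 Hence $M(C)$ is flat.
 We say that $C$ is \emph{good} if $M(C)\in\sG$.
 If $\theta$ is a disjoint union of lower sets~$U_i$, then
$M(C)=\bigoplus_iM(C|U_i)$; so $C$ is good whenever all $C|U_i$ are.

\begin{lem} \label{height-lem}
\textup{(a)} If\/ $\sup_\alpha\otp C_\alpha<\theta$, then $C$ is good.
\par
\textup{(b)} If\/ $\otp C_\alpha\le\min C_\alpha$ for all nonempty
$C_\alpha$, then $C$ is good.
\end{lem}

\begin{proof}
 In part~(a), the lower sets $\{\alpha\mid\otp C_\alpha<\delta\}$ give
a continuous filtration of $M(C)$ of length less than~$\theta$.
 Its successive quotients lie in $\sG$ by Lemma~\ref{quotient-lem}.
 By induction on~$\delta$, so do all its terms.
 In part~(b), the fibers $U_i$ of the function
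$\alpha\mapsto\min(C_\alpha\cup\{\alpha\})$ are lower sets, and
part~(a) applies to each $C|U_i$.
\end{proof}

 The following Mayer--Vietoris argument allows us to disregard
the ordinals of countable cofinality.

\begin{lem} \label{cover-lem}
 Let $C'$, $C''\subset C$ be coherent systems such that $C'$, $C''$, and
$C'\cap C''$ are good.
 Assume that, whenever\/ $\cf\alpha>\omega$ and $C_\alpha$ is a club
in~$\alpha$, at least one of $C'_\alpha$ and $C''_\alpha$ is a club
in~$\alpha$.
 Then $C$ is good.
\end{lem}

\begin{proof}
 Consider the complex
$$
 Q=\bigl(M(C'\cap C'')\rarrow M(C')\oplus M(C'')\rarrow M(C)\bigr)
$$
in degrees $-2$, $-1$, $0$, with the diagonal and the difference as its
differentials.
 Restriction to the lower sets $\gamma\le\theta$ gives a continuous
filtration of $Q$ by subcomplexes $Q_\gamma$, and
$$
 Q_{\alpha+1}/Q_\alpha=\bigl(\boZ_{C'_\alpha\cap C''_\alpha}\rarrow
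 \boZ_{C'_\alpha}\oplus\boZ_{C''_\alpha}\rarrow\boZ_{C_\alpha}\bigr).
$$
 For a closed subset $D\subset\alpha$, the system $\boZ_D$ is projective
unless $\alpha$ is a limit and $D$ is a club, in which case
$\boZ_D=\boZ_\alpha$.

 We claim that each $Q_{\alpha+1}/Q_\alpha$ has projective dimension at
most~$3$ in the derived category.
 If $\cf\alpha\le\omega$, its terms have projective dimension at
most~$1$.
 If $C_\alpha$ is bounded in~$\alpha$, they are projective.
 In the remaining case we may assume that $C'_\alpha$ is a club.
 The complex is then quasi-isomorphic to
$\boZ_{C'_\alpha\cap C''_\alpha}\to\boZ_{C''_\alpha}$.
 This is an isomorphism if $C''_\alpha$ is a club, as
$\cf\alpha>\omega$, and a morphism of projective systems otherwise.

 Let $J$ be an injective resolution of an arbitrary inverse system.
 The complexes $\Hom(Q_\gamma,J)$ form a continuous tower with surjective
transition maps, whose successive kernels have no cohomology in degrees
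above~$3$.
 So a primitive of any cocycle of degree above $3$ in $\Hom(Q,J)$ can be
constructed by recursion on~$\gamma$.
 Thus $Q$ has projective dimension at most~$3$, and there is
a quasi-isomorphism $P\to Q$ from a finite complex $P$ of projective
systems in nonpositive degrees.
 It remains to apply~\eqref{finite-exact} to its cone, whose rightmost
term is~$M(C)$.
\end{proof}

\subsection{Thin sets}
 Call $S\subset\theta$ \emph{thin} if every coherent system $C$ with
$C_\alpha\subset S$ for all~$\alpha$ is good.
 Here $C$ need not be constructible.
 Subsets of thin sets are thin, and bounded sets are thin by
Lemma~\ref{height-lem}(a).

\begin{lem} \label{thin-lem}
 Assume that $\theta$ is a regular uncountable cardinal in~$L$, and let
$(E_i)_{i<\theta}\in L$ be a sequence of thin sets.
 Then the set $S=\nabla(E_i)$, computed in~$L$, is thin.
\end{lem}

\begin{proof}
 Let $C$ be a coherent system with all $C_\alpha\subset S$.
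 By Lemma~\ref{quotient-lem}, we have $M(C)/M(C|S)\in\sG$.
 So we may assume that $C_\alpha=\varnothing$ for $\alpha\notin S$.

 Apply Lemmas~\ref{singular-lem} and~\ref{regular-lem} in $L$ to obtain
systems $C^1$ and $C^2$, respectively, and the function~$\iota$.
 These systems are still coherent in~$V$.
 Every coherent system contained in $C^1$ is good by
Lemma~\ref{height-lem}(b).
 Every coherent system $B\subset C^2$ is good, too.
 Indeed, the fibers $U_i$ of $\iota$ are lower sets for~$B$, and all
the terms of $B|U_i$ lie in the thin set~$E_i$.

 An ordinal $\alpha\in S$ of uncountable cofinality has uncountable
cofinality in~$L$.
 If it is singular in~$L$, then $C^1_\alpha$ is a club; if it is regular
in~$L$, then $C^2_\alpha$ is a club.
 So Lemma~\ref{cover-lem} applies to $C'=C\cap C^1$ and
$C''=C\cap C^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{colimit-thm}]
 If $\cf\theta=\aleph_n$ for an integer~$n$, then $\boZ_\theta$ has
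projective dimension $n+1$ by~\cite{Mit}, and $\boZ_\theta\in\sG$
by~\eqref{finite-exact}.
 If $\theta$ is singular in~$L$, then $X$ has a cofinal subchain of
smaller length.
 So assume that $\theta<\mu$ is regular and uncountable in~$L$.
 By Lemma~\ref{thin-lem} and induction on the stages of the generation of
$(\cI_\theta)^L$, all the members of this family are thin.
 By Lemma~\ref{ideal-lem}, applied in~$L$, the set $\theta$ itself is
thin.
 Therefore the coherent system $C_\alpha=\alpha$ is good.
 For this system, the sum of coordinates gives an exact sequence
$0\to M(C)\to F\to\boZ_\theta\to0$.
 Hence $\boZ_\theta\in\sG$.
\end{proof}

\section{Compact Generation Theorem}

\subsection{Transfinite injective resolutions}
 Let $\bA$ be a Grothendieck DG-category and $\theta$ be a limit ordinal.
 Consider the condition
\begin{itemize}
\item[$(*_\theta)$] In $\sZ^0(\bA^\natural)$, the union of any increasing
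chain of injective subobjects of length $\theta$ has finite injective
dimension.
\end{itemize}

\begin{exs} \label{star-exs}
 (1)~Condition $(*_\omega)$ is equivalent to condition~$(*)$
of~\cite[Theorem~5.10]{Pedg}, since a countable union is the cokernel of
a monomorphism between countable coproducts.
 So it holds if $\sZ^0(\bA^\natural)$ is locally coherent of finite
fp-projective dimension~\cite[proof of Proposition~9.38]{Pedg}.

 (2)~Let $\theta$ be an infinite regular cardinal, and $(R^*,d,h)$ be
a CDG-ring whose homogeneous left ideals have fewer than $\theta$
generators.
 Then the DG-category of left CDG-modules satisfies $(*_\theta)$.
 The unions in question are injective by Baer's criterion.

 (3)~\emph{Every} Grothendieck DG-category satisfies $(*_\theta)$ for
some~$\theta$.
 Take an infinite regular cardinal larger than the number of subobjects
of a generator of $\sZ^0(\bA^\natural)$.
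 For a morphism from such a subobject to the union, the preimages of
the terms of the chain stabilize.
 So the morphism factors through one term, and Baer's criterion applies.
\end{exs}

\begin{prop} \label{tower-prop}
 Assume that\/ $\bA$ satisfies $(*_\theta)$ and that\/ $\Ac^\co(\bA)$ is
closed under colimits of chains of length at most~$\theta$.
 Then \par
\textup{(a)} $\Ac^\co(\bA)=\Ac^\bco(\bA)$, and the functor\/
$\sH^0(\bA_\binj)\rarrow\sD^\co(\bA)$ is a triangulated equivalence; \par
\textup{(b)} if\/ $\bA$ is locally coherent, then the functor\/
$\sD^\abs(\bA_\bfp)\rarrow\sD^\co(\bA)$ is fully faithful, and its image
is a set of compact generators.
\end{prop}

\begin{proof}
 We iterate the construction used in~\cite[Theorem~5.10]{Pedg}.
 Given an object $X_0$, define a chain $(X_\alpha)_{\alpha\le\theta}$ in
$\sZ^0(\bA)$, taking colimits at limit steps.
 At a successor step, choose an exact complex
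$0\to X_\alpha\to J^0_\alpha\to J^1_\alpha\to\dotsb$ with
graded-injective~$J^n_\alpha$, and let $X_{\alpha+1}$ be the coproduct
totalization of~$J_\alpha^\bullet$.
 By~(F2), the morphism $X_\alpha\to X_{\alpha+1}$ has a coacyclic cone.
 Since cones commute with colimits, it follows by induction that
$X_0\to X_\alpha$ has a coacyclic cone for all $\alpha\le\theta$.

 The morphism $\Phi(X_\alpha)\to\Phi(X_{\alpha+1})$ is a composition of
monomorphisms through $\Phi(J^0_\alpha)$.
 So $\Phi(X_\theta)$ is the union of the injective objects
$\Phi(J^0_\alpha)$, and it has finite injective dimension.
 Thus $X_\theta$ has a finite coresolution by graded-injective objects.
 Totalizing it, we obtain a morphism $X_0\to J$ with $J\in\bA_\binj$
and a coacyclic cone.
 Together with~(F1), this proves the equivalence.
 If $X_0$ is Becker-coacyclic, then so is~$J$; hence $J$ is contractible
and $X_0$ is coacyclic.
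 Part~(b) follows from part~(a) and~(F4).
\end{proof}

\begin{thm} \label{main-thm}
 Let\/ $\bA$ be a Grothendieck DG-category satisfying $(*_\theta)$ for
some limit ordinal $\theta<\max(\aleph_\omega,\mu)$.
 Then
$$
 \sH^0(\bA_\binj)\simeq\sD^\co(\bA)=\sD^\bco(\bA).
$$
 If\/ $\bA$ is locally coherent, then\/ $\sD^\abs(\bA_\bfp)$ embeds fully
faithfully in\/ $\sD^\co(\bA)$ as a set of compact generators.
\end{thm}

\begin{proof}
 Combine Lemma~\ref{thick-lem}, Theorem~\ref{colimit-thm}, and
Proposition~\ref{tower-prop}.
\end{proof}

 By Example~\ref{star-exs}(1), the case $\theta=\omega$
contains~\cite[Theorem~9.39]{Pedg}.
 Example~\ref{star-exs}(3) gives the following.

\begin{cor} \label{all-cor}
 If $L$ has no greatly Mahlo cardinal, then the conclusions of
Theorem~\ref{main-thm} hold for every Grothendieck DG-category. \qed
\end{cor}

\subsection{Curved DG-rings}
 The next corollary is a theorem of ZFC.

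\begin{cor} \label{rings-cor}
 The conclusions of Theorem~\ref{main-thm} hold for the DG-category\/
$\bA$ of left CDG-modules over a CDG-ring $(R^*,d,h)$ in each of
the following cases: \par
\textup{(a)} there is an integer $n\ge0$ such that all homogeneous left
ideals of $R^*$ have fewer than\/ $\aleph_n$ generators; \par
\textup{(b)} the cardinality of $R^*$ is at most\/~$\aleph_\omega$.
\end{cor}

\begin{proof}
 Part~(a) follows from Example~\ref{star-exs}(2).
 For part~(b), by Proposition~\ref{tower-prop} and
Example~\ref{star-exs}(3), it suffices to show that the colimit of
an arbitrary chain $X=(X_\alpha)$ of coacyclic objects is coacyclic.

 Let $B(X)$ be the bar complex, with the terms
$B_p(X)=\coprod_{\alpha_0<\dotsb<\alpha_p}X_{\alpha_0}$, and let
$B^+(X)$ be the augmented complex $B(X)\to\varinjlim X_\alpha$.
 For a chain in any Grothendieck category the augmented complex is exact,
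being a directed colimit of contractible complexes.
 The coproduct totalization $\Tot B(X)$ is a countable union of
the coacyclic objects $\Tot(B_p(X)\to\dotsb\to B_0(X))$.
 So it is coacyclic by Theorem~\ref{colimit-thm}.
 We have to prove the same for $\Tot B^+(X)$.

 The category $\sZ^0(\bA)$ is the category of graded modules over
the ring $R^*[\delta]$ of~\cite[Section~3.1]{Pedg}.
 A skeleton of its subcategory of finitely presentable objects has at
most $\aleph_\omega$ morphisms.
 Write it as the union of an increasing sequence of additive
subcategories $\sC_n$, not necessarily full, such that $\sC_n$ has at
most $\aleph_n$ morphisms and contains a cokernel projection for each of
them.
 For $A\in\sZ^0(\bA)$, let $h_n(A)$ be the restriction of $\Hom({-},A)$
to~$\sC_n$.
 Its category of elements is filtered, so $h_n(A)$ is a flat
$\sC_n$-module.
 Let $T_n$ be the colimit-preserving functor from $\sC_n$-modules to
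$\sZ^0(\bA)$ extending the inclusion of~$\sC_n$.
 The functor $h_n$ preserves coproducts and directed colimits, the functor
$T_n$ is exact on flat modules, and $\varinjlim_nT_nh_n(A)=A$.

 Flat $\sC_n$-modules have projective dimension at most $n+1$
\cite{Sim}.
 In an exact category of finite homological dimension, every acyclic
complex is absolutely acyclic~\cite[Remark~2.1]{Psemi}.
 This applies to the bounded above exact complex $h_nB^+(X)=B^+(h_nX)$ in
the exact category of flat $\sC_n$-modules.
 It follows that $\Tot T_nh_nB^+(X)$ is absolutely acyclic in~$\bA$.
 Passing to the colimit over~$n$, we see that $\Tot B^+(X)$ is coacyclic.
\end{proof}

\section{Counterexamples over Valuation Domains}

\subsection{Weak additivity of derived limits}
 Let $X$ be a complex of inverse systems of abelian groups indexed by
an ordinal~$\ge\alpha$.
 We denote by $\Gamma(\alpha,X)$ the \emph{direct sum} totalization of
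the bicomplex of cochains
$$
 \Gamma^n(\alpha,X)=\prod\nolimits_{\xi_0<\dotsb<\xi_n<\alpha}X(\xi_0),
 \qquad n\ge0.
$$
 Its differential is $D=\delta+(-1)^nd_X$, where $\delta$ is
the alternating sum of the faces, the zeroth face involving a transition
map of~$X$.
 So a cochain $c$ has only finitely many nonzero components
$c_n\in\Gamma^n(\alpha,X)$.
 We write $c\res\beta$ for its restriction to tuples below~$\beta$.

 For $\beta<\alpha$, define $h\colon\Gamma(\alpha,X)\to\Gamma(\beta,X)$
by
$$
 (hc)_{n-1}(\xi_0,\dotsc,\xi_{n-1})=
 (-1)^nc_n(\xi_0,\dotsc,\xi_{n-1},\beta).
$$
 The usual computation for a cone gives
\begin{equation} \label{homotopy-eqn}
 Dhc+hDc=c\res\beta-e,
\end{equation}
where $e\in\Gamma^0(\beta,X)$ takes $\xi$ to the image of $c_0(\beta)$
in~$X(\xi)$.

 Two elementary observations will be used repeatedly.
 Let $\alpha$ be a regular uncountable cardinal.
 First, if $X$ is the union of a continuous chain of subcomplexes
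$(X_\beta)_{\beta<\alpha}$ and $c\in\Gamma(\alpha,X)$, then
$c\res\beta\in\Gamma(\beta,X_\beta)$ for a club of $\beta<\alpha$.
 Second, a set which is stationary in $\beta$ for stationarily many
regular uncountable $\beta<\alpha$ is stationary in~$\alpha$.

 Suppose that $X=\bigoplus_{j\in J}X^{(j)}$.
 A subcomplex is \emph{homogeneous} if it is the sum of its intersections
with the~$X^{(j)}$.
 A cochain has \emph{finite support} if all its values lie in one finite
subsum.

\begin{lem} \label{additivity-lem}
 Let $Y$ be a set of regular uncountable cardinals, let $d\ge0$, and let
$\alpha\in m^{d+1}(Y)$.
 Let $X=\bigoplus_{j\in J}X^{(j)}$ be a complex of inverse systems
on~$\alpha$ which is the union of a continuous chain
$(X_\beta)_{\beta<\alpha}$ of homogeneous subcomplexes.
 Let $c\in\Gamma(\alpha,X)$ be a cocycle with $c_n=0$ for $n>d$.
 Then, for stationarily many $\gamma\in Y\cap\alpha$, the cocycle
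$c\res\gamma$ lies in\/ $\Gamma(\gamma,X_\gamma)$ and is cohomologous
there to a cocycle of finite support.
\end{lem}

\begin{proof}
 We use induction on~$d$.
 If $d=0$, then $\delta c_0=0$, so the elements $c_0(\xi)$ form
a compatible family.
 Their finite supports increase with~$\xi$, and they stabilize because
$\cf\alpha>\omega$.
 Thus $c$ itself has finite support, while $Y\cap\alpha$ is stationary.

 Let $d>0$.
 There are stationarily many $\beta\in m^d(Y)\cap\alpha$ with
$c\res\beta\in\Gamma(\beta,X_\beta)$.
 Fix one.
 It suffices to find stationarily many of the required $\gamma$
below~$\beta$.
 Let $c'$ be the cocycle obtained from $c$ by deleting its components in
the finitely many summands in which $c_0(\beta)$ is nonzero.
 Put $b=hc'$.
 Then $b_n=0$ for $n>d-1$, and $Db=c'\res\beta$ by~\eqref{homotopy-eqn}.

 Restrict all the inverse systems to~$\beta$.
 For $\gamma\le\beta$, let $U_\gamma\subset X$ be the smallest
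homogeneous subcomplex containing the values of $b\res\gamma$.
 These subcomplexes form a continuous chain.
 For $\gamma<\beta$, the groups constituting $U_\gamma$ have fewer than
$\beta$ nonzero elements altogether.
 Hence there is a club $E\subset\beta$ such that
$$
 U_\gamma\cap X_\beta\subset X_\gamma \quad\text{and}\quad
 c\res\gamma\in\Gamma(\gamma,X_\gamma) \qquad\text{for }\gamma\in E.
$$
 Let $\overline U_\gamma$ be the image of $U_\gamma$ in $X/X_\beta$.
 Since $Db$ takes values in~$X_\beta$, the image $\bar b$ of $b$ in
$\Gamma(\beta,\overline U_\beta)$ is a cocycle.
 Apply the induction hypothesis to $\bar b$ and the chain
$(\overline U_\gamma)_{\gamma<\beta}$.
 For stationarily many $\gamma\in Y\cap E$ we get an equation
$\bar b\res\gamma=D\bar u+\bar v$ in $\Gamma(\gamma,\overline U_\gamma)$,
where $\bar v$ has finite support.

 Lift $\bar u$ and $\bar v$ to $u$, $v\in\Gamma(\gamma,U_\gamma)$, with
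$v$ of finite support.
 The cochain $w=b\res\gamma-Du-v$ takes values in
$U_\gamma\cap X_\beta\subset X_\gamma$, and
$$
 c\res\gamma-Dw=(c-c')\res\gamma+Dv
$$
has finite support.
\end{proof}

\subsection{The counterexample}
 Let $R$ be a valuation domain with a strictly increasing chain of
nonzero principal ideals $(Ra_\xi)_{\xi<\kappa}$, and let $I$ be their
union.
 The bar complex $B$, with the terms
$B_n=\bigoplus_{\xi_0<\dotsb<\xi_n<\kappa}Ra_{\xi_0}$, is a free
resolution of~$I$.
 Let
$$
 K=(\dotsb\rarrow B_1\rarrow B_0\rarrow I\rarrow0)
$$
be the augmented complex, with $I$ in degree~$0$.

\begin{thm} \label{valuation-thm}
 If $\kappa$ is weakly greatly Mahlo, then the complex $K$ is
Becker-coacyclic but not coacyclic.
 The bounded complexes of finitely presentable modules do not generate
the coderived category of modules over the coherent ring~$R$.
\end{thm}

\begin{proof}
 The complex $K$ is the directed union of the augmented bar complexes of
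the chains $(Ra_\xi)_{\xi\le\eta}$, which are contractible.
 So $K$ is Becker-coacyclic by~(F3).
 Finitely presentable $R$-modules have projective dimension at most~$1$.
 Hence a bounded complex of such modules is isomorphic in the coderived
category to a bounded complex $P$ of free modules.
 As $P$ is left orthogonal to all acyclic complexes, the morphisms
$P\to K$ in the coderived category are computed in the homotopy category,
and they vanish.
 So the last assertion will follow once we know that $K$ is not
coacyclic.

 Suppose that it is.
 By Lemma~\ref{thick-lem}, the coacyclic complexes are generated in
stages indexed by the ordinals; call the first stage at which a complex
appears its \emph{rank}.
 Closing $\{K\}$ under a choice of witnesses, we obtain a set $\cS\ni K$
of complexes, each member of which is
\begin{itemize}
\item contractible, or
\item a term of a short exact sequence whose other two terms are members
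of $\cS$ of smaller rank, or
\item a coproduct of members of $\cS$ of smaller rank.
\end{itemize}
 Let $\chi$ be a sufficiently large regular cardinal.
 Choose a continuous chain $(N_\alpha)_{\alpha<\kappa}$ of elementary
submodels of $H(\chi)$ with $|N_\alpha|<\kappa$ and
$\alpha\subset N_\alpha$, such that $N_0$ contains $R$, $(a_\xi)$,
$K$, $\cS$, and the rank function on~$\cS$ as elements.
 Put $N=\bigcup_\alpha N_\alpha$.

 A complex of $R$-modules $X$ gives a complex of inverse systems
$\xi\mapsto\Hom_R(Ra_\xi,X)\simeq X$.
 Its transition maps are the multiplications by $a_\xi/a_\eta\in R$ for
$\xi\le\eta$.
 For $X\in N$, define a continuous chain of subcomplexes by putting
$X_\alpha(\xi)=X\cap N_\alpha$ (termwise) if $X\in N_\alpha$ and
$\xi<\alpha$, and $X_\alpha(\xi)=0$ otherwise.
 Write $\Gamma_\alpha(X)=\Gamma(\alpha,X_\alpha)$.
 By elementarity, $\Gamma_\alpha$ takes short exact sequences belonging
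to $N_\alpha$ to short exact sequences, and contractible complexes
to contractible complexes.

 Let $\cF$ be a filter witnessing that $\kappa$ is weakly greatly Mahlo.
 For $Y\in\cF$ and $X\in N$, let $Y_X$ be the set of regular uncountable
$\alpha<\kappa$ with the following property: every cocycle of
$\Gamma_\alpha(X)$ restricts to a coboundary of $\Gamma_\beta(X)$ for
stationarily many $\beta\in Y\cap\alpha$.
 Call $X$ \emph{negligible} if $Y_X\in\cF$ for all $Y\in\cF$.
 Contractible complexes in $N$ are negligible, since $\cF$ is closed
under~$m$.

\begin{lem} \label{negligible-exact-lem}
 If two terms of a short exact sequence of complexes belonging to $N$ are
negligible, then so is the third.
\end{lem}

\begin{proof}
 Denote the third term by $X$, and the other two by $U$ and $W$, so that
$$
 H^*\Gamma_\alpha(U)\rarrow H^*\Gamma_\alpha(X)\rarrow
 H^*\Gamma_\alpha(W)
$$
is exact for all large~$\alpha$.
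 One of the maps may be the connecting homomorphism.
 The assertion that one of these maps takes the class of a given cocycle
to the class of another is witnessed by equations among finitely many
cochains.
 For regular uncountable~$\alpha$, it therefore persists after restriction
to a club of $\beta<\alpha$.

 Let $Y\in\cF$, let $\alpha\in(Y_U)_W$ be large, and let
$c\in\Gamma_\alpha(X)$ be a cocycle.
 For stationarily many $\beta\in Y_U\cap\alpha$, the class of
$c\res\beta$ has zero image in $H^*\Gamma_\beta(W)$.
 For such~$\beta$, it comes from a cocycle $u\in\Gamma_\beta(U)$.
 For stationarily many $\gamma\in Y\cap\beta$, the restriction
$u\res\gamma$ is a coboundary and maps to the class of $c\res\gamma$.
 Hence $c\res\gamma$ is a coboundary for stationarily many
$\gamma\in Y\cap\alpha$.
 So $Y_X$ contains a final segment of $(Y_U)_W\in\cF$.
\end{proof}

 In particular, negligibility is preserved by isomorphisms and finite
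direct sums in~$N$.

\begin{lem} \label{negligible-sum-lem}
 Let $(X^{(j)})_{j\in J}\in N$ be a family of complexes such that
$X^{(j)}$ is negligible for all $j\in J\cap N$.
 Then $X=\bigoplus_{j\in J}X^{(j)}$ is negligible.
\end{lem}

\begin{proof}
 Let $Y\in\cF$.
 For finite $s\subset J\cap N$, the subsum $X^{(s)}$ is negligible.
 By $\kappa$-completeness and normality of~$\cF$, and continuity of
the chain of models, the set
$$
 Y'=\{\beta<\kappa\mid\beta\in Y_{X^{(s)}}
 \text{ for all finite }s\subset J\cap N_\beta\}
$$
belongs to~$\cF$.
 Hence so does $Y''=\bigcap_{d<\omega}m^d(Y')$.

 Choose $\beta_0$ such that the family belongs to~$N_{\beta_0}$.
 For $\beta>\beta_0$, the subcomplex $X_\beta$ is homogeneous, and it only
involves the summands indexed by $J\cap N_\beta$.
 Let $\alpha\in Y''$ be larger than~$\beta_0$, and let
$c\in\Gamma_\alpha(X)$ be a cocycle.
 Apply Lemma~\ref{additivity-lem} to $Y'$ and $X_\alpha$, replacing
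$X_\beta$ by zero for $\beta\le\beta_0$.
 For stationarily many $\beta\in Y'\cap\alpha$, the cocycle $c\res\beta$ is
cohomologous in $\Gamma_\beta(X)$ to a cocycle of $\Gamma_\beta(X^{(s)})$
for some finite $s\subset J\cap N_\beta$.
 Since $\beta\in Y_{X^{(s)}}$, it follows that $c\res\gamma$ is
a coboundary of $\Gamma_\gamma(X)$ for stationarily many
$\gamma\in Y\cap\beta$.
 Thus $\alpha\in Y_X$.
\end{proof}

 We return to the theorem.
 For a member of $\cS\cap N$, the witnessing sequence or family can be
chosen in $N$ by elementarity.
 By the two lemmas and induction on the rank, all the members of
$\cS\cap N$ are negligible.
 In particular, $K$ is negligible.

 The inclusions $Ra_\xi\to I$ define a cocycle $c$, whose only component
is~$c_0$, and $c\res\alpha\in\Gamma_\alpha(K)$ for all~$\alpha$.
 The set of regular cardinals $\beta>\aleph_\omega$ with
$N_\beta\cap\kappa=\beta$ belongs to~$\cF$.
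 So $c\res\beta=Db$ in $\Gamma_\beta(K)$ for one such~$\beta$.

 The ring $R'=R\cap N_\beta$ is a valuation domain.
 Its ideal $I'=I\cap N_\beta$ is the union of the strictly increasing
chain $(R'a_\xi)_{\xi<\beta}$, and $B'=B\cap N_\beta$ is the bar
resolution of $I'$ over~$R'$.
 Moreover, $\Gamma^n(\beta,K_\beta)=\Hom_{R'}(B'_n,K\cap N_\beta)$.
 The equation $Db=c\res\beta$ says that the components
$b_n\colon B'_n\to B'_n$ form, up to signs, an endomorphism of
the resolution $B'$ lifting the identity of~$I'$.
 As $b_n=0$ for large~$n$, we conclude that $\Ext^n_{R'}(I',{-})=0$ for
large~$n$.

 However, $I'$ cannot be generated by fewer than $\beta$ elements.
 By Osofsky's theorem~\cite{Os} (see also~\cite[Section~VI.3]{FS}),
an ideal of a valuation domain requiring at least $\aleph_\omega$
generators has infinite projective dimension.
 This contradiction proves the theorem.
\end{proof}

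\begin{ex} \label{valuation-ex}
 Any valuation domain having an ideal that requires at least $\kappa$
generators contains a chain as above.
 For an example of cardinality~$\kappa$, order the group
$\boZ^{(\kappa)}$ by the sign of the first nonzero coordinate.
 Let $R\subset\mathbb Q(a_\xi:\xi<\kappa)$ be the ring of the monomial
valuation taking the variable $a_\xi$ to the $\xi$-th basis vector.
\end{ex}

\subsection{Consistency strength}

\begin{cor} \label{strength-cor}
 Consider the following two statements:
\begin{enumerate}
\item $\sD^\co(\bA)=\sD^\bco(\bA)$ for every Grothendieck
DG-category\/~$\bA$;
\item $\sD^\co(\bA)$ is compactly generated by\/ $\sD^\abs(\bA_\bfp)$
for every locally coherent DG-category\/~$\bA$.
\end{enumerate}
 Both are consistent with ZFC if ZFC is consistent.
 The negation of either one is equiconsistent over ZFC with the existence
of a greatly Mahlo cardinal.
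 Under $V=L$, each of them holds if and only if there is no greatly Mahlo
cardinal.
 If $V=L$ and $\mu<\infty$, then for each of them the least cardinality
of a CDG-ring whose modules give a counterexample is~$\mu$.
\end{cor}

\begin{proof}
 By Corollary~\ref{all-cor}, the failure of either statement implies that
$L$ has a greatly Mahlo cardinal.
 So both hold in $L$ if $\mu=\infty$, and in the model $L_\mu$ of ZFC
otherwise.
 Conversely, Theorem~\ref{valuation-thm} and Example~\ref{valuation-ex}
refute both statements by a ring of cardinality~$\kappa$ whenever $\kappa$
is greatly Mahlo.
 Under $V=L$, a CDG-ring $R^*$ of cardinality less than $\mu$ is covered
by Theorem~\ref{main-thm} and Example~\ref{star-exs}(2), with
$\theta=(|R^*|+\aleph_0)^+<\mu$.
\end{proof}

\section{Contraderived Categories}

\subsection{A counterexample in ZFC}
 Let $k$ be a field and $\Lambda=k[\epsilon]/(\epsilon^2)$.
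 Let $\cO$ be the $k$-linear category whose objects are all the ordinals,
with
$$
 \Hom_\cO(\alpha,\beta)=
 \begin{cases}
  \Lambda&\text{if }\alpha<\beta,\\
  k&\text{if }\alpha=\beta,\\
  0&\text{if }\alpha>\beta.
 \end{cases}
$$
 Composition is the multiplication in~$\Lambda$.
 Let $\sE$ be the category of $k$-linear functors $A$ from $\cO$ to vector
spaces that are \emph{eventually constant}: for some~$\alpha_0$, the maps
$A(\alpha)\to A(\beta)$ induced by $1\in\Lambda$ are bijective whenever
$\alpha_0\le\alpha<\beta$.
 Such a functor is determined by its restriction to $\alpha_0+2$.
 So the objects of $\sE$ can be coded by sets, and the morphisms between
two objects form a set.

 Kernels, cokernels, products, and coproducts in $\sE$ are computed
pointwise.
 Hence $\sE$ is abelian with exact products.
 The functors $Q_\alpha=\Hom_\cO(\alpha,{-})$ are projective objects
of~$\sE$, and $A$ is a quotient of
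$\bigoplus_{\alpha\le\alpha_0}Q_\alpha\otimes_kA(\alpha)$.
 So $\sE$ has enough projectives.

\begin{thm} \label{zfc-thm}
 There is a Becker-contraacyclic complex in\/ $\sE$ which is not
contraacyclic.
 Dually, the abelian category\/ $\sE^{\mathsf{op}}$ has exact coproducts
and enough injectives, and some Becker-coacyclic complex in it is not
coacyclic.
\end{thm}

\begin{proof}
 We first show that every acyclic complex $Y$ in $\sE$ is
Becker-contraacyclic.
 Let $P$ be a complex of projectives.
 Adding a contractible complex and using Eilenberg's swindle, we may
assume that its terms are coproducts of the objects~$Q_\alpha$.
 We have $\Hom_\sE(Q_\alpha,Q_\beta)=0$ for $\beta>\alpha$, and
$\Hom_\sE(Q_\alpha,Q_\alpha)=k$.
 So the summands with $\alpha<\gamma$ form a subcomplex $P_\gamma$, and
$P_{\gamma+1}/P_\gamma=Q_\gamma\otimes_kW_\gamma$ for a complex of vector
spaces~$W_\gamma$.
 The complexes $\Hom(P_\gamma,Y)$ form a continuous tower with surjective
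transition maps and acyclic successive kernels
$\Hom_k(W_\gamma,Y(\gamma))$.
 Since $P_\gamma=P$ for large~$\gamma$, the complex $\Hom(P,Y)$ is
acyclic.

 The eventual value of $A\in\sE$ is a $\Lambda$-module $A(\infty)$, on
which $\epsilon$ acts through any morphism
$\epsilon\colon\alpha\to\beta$ with $\alpha_0\le\alpha<\beta$.
 The functor $A\mapsto A(\infty)$ is exact.
 It preserves products, because every set of ordinals is bounded.
 Therefore it preserves contraacyclicity.

 Now consider the doubly infinite acyclic complex
$\dotsb\overset\epsilon\to\Lambda\overset\epsilon\to\Lambda
\overset\epsilon\to\dotsb$.
 It is a noncontractible complex of projective $\Lambda$-modules, so it is
not contraacyclic, by the dual of~(F1).
 It equals $Y(\infty)$ for the acyclic complex $Y$ in $\sE$ taking this
value at every ordinal.
 Hence $Y$ is not contraacyclic.
\end{proof}

\subsection{CDG-modules and measurable cardinals}
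 The idea that large cardinals provide approximations by classes closed
under products is familiar from~\cite[Chapter~6]{AR} and~\cite{CGR},
where Vop\v enka's principle is used.
 In our situation measurable cardinals suffice.

\begin{thm} \label{measurable-thm}
 Let $Y$ be a Becker-contraacyclic CDG-module over a CDG-ring
$(R^*,d,h)$.
 If there is a measurable cardinal $\kappa>|R^*|+|Y|$, then $Y$ is
contraacyclic.
 Consequently, if there is a proper class of measurable cardinals, then
the two contraderived categories agree for every CDG-ring.
\end{thm}

\begin{proof}
 We may assume that the CDG-ring and $Y$ belong to~$V_\kappa$.
 Let $j\colon V\to V'$ be an elementary embedding with critical
point~$\kappa$ into a transitive class $V'$ closed under
$\kappa$-sequences.
 By a \emph{cover} we mean a surjective closed morphism of CDG-modules
with a contraacyclic kernel.
 Compositions of covers are covers, and so are fibered products of
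arbitrary families of covers of~$Y$.

 Let $\cS$ be the set of all covers of $Y$ belonging to~$V_\kappa$, and let
$p\colon Z\to Y$ be their fibered product.
 The members of $\cS$ are fixed by~$j$, so they are covers in the sense
of~$V'$.
 Since $|\cS|\le\kappa$, their fibered product computed in $V'$ is
again~$Z$.
 Thus $p$ is a cover both in $V$ and in~$V'$.

 Working in $V'$, resolve $Z$ by CDG-modules with free underlying graded
modules, and let $Z'$ be the product totalization of the resolution.
 By the dual of~(F2), the map $Z'\to Z$ is a cover in~$V'$.
 Its underlying graded map factors through a free module, namely
the zeroth term of the resolution; and this module is also free in~$V$.
 As $j(\kappa)>\kappa$ is inaccessible in~$V'$, we can choose $Z'$ of rank
below $j(\kappa)$.
 Then $Z'\to Y$ belongs to $j(\cS)$.
 By elementarity, $j(Z)$ is the fibered product of $j(\cS)$ in~$V'$, so
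it has a projection to~$Z'$.

 Back in $V$, the map $z\mapsto j(z)$ is a closed morphism $Z\to j(Z)$
over~$Y$, because $j$ fixes the elements of $R^*$ and~$Y$.
 The composition
$$
 f\colon Z\rarrow j(Z)\rarrow Z'\rarrow Z
$$
is a closed endomorphism with $pf=p$, whose underlying graded map factors
through a free module.
 Let $F$ be the colimit of $Z\overset f\to Z\overset f\to\dotsb$.
 Then $p$ factors through~$F$.
 The underlying graded module of $F$ is a colimit of a sequence of free
modules, so it has projective dimension at most~$1$.
 By the dual of~(F2), there is a morphism $P\to F$ with
a graded-projective $P$ and a contraacyclic cone.

 The composition $P\to F\to Y$ is homotopic to zero, since $Y$ is
Becker-contraacyclic.
 Hence $F\to Y$, and with it~$p$, vanishes in Positselski's contraderived
category.
 But $p$ is an isomorphism in that category.
 So $Y$ is contraacyclic.
\end{proof}

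\begin{thebibliography}{99}

\bibitem{AR}
 J.~Ad\'amek, J.~Rosick\'y.
 Locally presentable and accessible categories.
 London Math.\ Society Lecture Note Series 189, Cambridge University
Press, 1994.

\bibitem{Aus}
 M.~Auslander.
 On the dimension of modules and algebras.~III. Global dimension.
 \textit{Nagoya Math.\ J.} \textbf{9}, p.~67--77, 1955.

\bibitem{BBMT}
 N.~Bannister, J.~Bergfalk, J.~T.~Moore, S.~Todorcevic.
 A descriptive approach to higher derived limits.
 \texttt{arXiv:2203.00165}.

\bibitem{BTW}
 J.~E.~Baumgartner, A.~D.~Taylor, S.~Wagon.
 On splitting stationary subsets of large cardinals.
 \textit{J.\ Symbolic Logic} \textbf{42}, p.~203--214, 1977.

\bibitem{Bec}
 H.~Becker.
 Models for singularity categories.
 \textit{Advances in Math.} \textbf{254}, p.~187--232, 2014.

\bibitem{BL}
 J.~Bergfalk, C.~Lambie-Hanson.
 The cohomology of the ordinals~I: Basic theory and consistency results.
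 \texttt{arXiv:1902.02736}.

\bibitem{CGR}
 C.~Casacuberta, J.~J.~Guti\'errez, J.~Rosick\'y.
 Are all localizing subcategories of stable homotopy categories
coreflective?
 \textit{Advances in Math.} \textbf{252}, p.~158--184, 2014.

\bibitem{FK}
 S.~D.~Friedman, P.~Koepke.
 An elementary approach to the fine structure of~$L$.
 \textit{Bull.\ Symbolic Logic} \textbf{3}, p.~453--468, 1997.

\bibitem{FS}
 L.~Fuchs, L.~Salce.
 Modules over non-Noetherian domains.
 Math.\ Surveys and Monographs 84, American Math.\ Society, 2001.

\bibitem{Jen}
 R.~B.~Jensen.
 The fine structure of the constructible hierarchy.
 \textit{Annals of Math.\ Logic} \textbf{4}, p.~229--308, 1972.

\bibitem{Kro}
 P.~H.~Kropholler.
 On groups of type $(FP)_\infty$.
 \textit{J.\ Pure Appl.\ Algebra} \textbf{90}, p.~55--67, 1993.

\bibitem{Mit}
 B.~Mitchell.
 The cohomological dimension of a directed set.
 \textit{Canadian J.\ Math.} \textbf{25}, p.~233--238, 1973.

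\bibitem{Os}
 B.~L.~Osofsky.
 Global dimension of valuation rings.
 \textit{Trans.\ Amer.\ Math.\ Soc.} \textbf{127}, p.~136--149, 1967.

\bibitem{Psemi}
 L.~Positselski.
 Homological algebra of semimodules and semicontramodules.
 Monografie Matematyczne 70, Birkh\"auser, 2010.

\bibitem{Pkoszul}
 L.~Positselski.
 Two kinds of derived categories, Koszul duality, and
comodule-contramodule correspondence.
 \textit{Memoirs Amer.\ Math.\ Soc.} \textbf{212}, no.~996, 2011.

\bibitem{Pedg}
 L.~Positselski.
 Exact DG-categories and fully faithful triangulated inclusion functors.
 \texttt{arXiv:2110.08237}.

\bibitem{PS5}
 L.~Positselski, J.~\v S\v tov\'\i\v cek.
 Coderived and contraderived categories of locally presentable abelian
DG-categories.
 \texttt{arXiv:2210.08237}.

\bibitem{Sim}
 D.~Simson.
 On pure global dimension of locally finitely presented Grothendieck
categories.
 \textit{Fundamenta Math.} \textbf{96}, p.~91--116, 1977.

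\bibitem{Sto}
 J.~\v S\v tov\'\i\v cek.
 On purity and applications to coderived and singularity categories.
 \texttt{arXiv:1412.1615}.

\end{thebibliography}

\end{document}
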